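\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\pp}{\mathbf P}
\newcommand{\kk}{\mathbf k}
\newcommand{\Oo}{\mathcal O}
\newcommand{\MM}{\mathbf M}
\newcommand{\GG}{\mathbf G}
\newcommand{\dd}{\mathbf d}

\title{Maximal rank for $\wedge^2T_{\pp^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic different from $2$, we
prove that the evaluation of the sections of $\wedge^2T_{\pp^n}(\ell)$ at $s$
general points has maximal rank, for all $n$, all $\ell$ and all $s\neq2$. It
follows that the next-to-last module in the minimal free resolution of
$s\ge n+1$ general points is the one predicted by Lorenzini's Minimal
Resolution Conjecture. The corresponding statement for $T_{\pp^n}$ is a theorem
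of Lauze, and it is known to be false for $\wedge^qT_{\pp^n}$ for every $q\ge3$.
\end{abstract}

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic different from $2$,
and put $S=\kk[x_0,\dots,x_n]$. Take a set $Z$ of $s\ge n+1$ general points of
$\pp^n$, and let $d$ be the least degree of a hypersurface through $Z$. The
ideal $I$ of $Z$ has a minimal free resolution
\[
0\to L_{n-1}\to\dots\to L_0\to I\to0,\qquad
L_i=S(-d-i-1)^{a_i}\oplus S(-d-i)^{b_i}.
\]
The numbers $b_i$ and $a_{i-1}$ are the dimensions of the kernel and the
cokernel of
\begin{equation}\label{res}
H^0(\pp^n,\Omega^i(d+i))\longrightarrow H^0(Z,\Omega^i(d+i)|_Z).
\end{equation}
The Minimal Resolution Conjecture \cite{Lo} predicts that this map has maximal
rank. Lauze \cite{La} proved this for $i=n-1$ and all $n$ and $s$ (see also
\cite{TV}), which determines $L_{n-1}$. We prove it for $i=n-2$, again for all
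$n$ and $s$.

\begin{theorem}\label{betti}
Let $n\ge3$ and $h=\binom n2\binom{n+d-1}{n}\frac{n+d}{n+d-2}$. Then
\begin{itemize}
\item $a_{n-3}=\max\{0,\binom n2s-h\}$,
\item $b_{n-2}=\max\{0,h-\binom n2s\}$.
\end{itemize}
Equivalently, the map \eqref{res} has maximal rank for $i=n-2$.
\end{theorem}

Together with Lauze's value of $a_{n-2}$, this determines $L_{n-2}$. No further
step holds for all $n$ and $s$. Indeed, for each $q\ge3$ the map \eqref{res}
fails to have maximal rank when $i=n-q$, $n=\binom{q+1}2$ and $s=n+q+2$
\cite{EP,EPSW}. The first such case is that of $11$ points in $\pp^6$.

Theorem~\ref{betti} was known in small dimension (see \cite{Ba} for $\pp^3$ and
\cite{Wa} for $\pp^4$) and for special values of $s$, such as $s\le n+4$; see
\cite{EP} for the history. Hirschowitz and Simpson \cite{HS} proved the whole
conjecture when $s$ is sufficiently large with respect to $n$.

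We use the Horace method for vector bundles of \cite{HS} and \cite{La}, and
Lauze's results are an input to the proof. Our auxiliary statement $\MM$ is the
analogue for $\wedge^2$ of part (ii) of his main theorem. The usual induction
creates conditions on uncontrolled quotients of the fibres. This is harmless
for $T_{\pp^n}$, where all quotients of a given dimension are equivalent, but
not for $\wedge^2T_{\pp^n}$. We avoid these quotients by a reduction in which
two hyperplanes can exchange their roles (Lemma~\ref{descent}). A parity
problem remains, and it is solved with a rational normal curve
(Lemma~\ref{curve}). The hypothesis on the characteristic is used only for one
explicit configuration, in Lemma~\ref{low}. We do not settle
characteristic~$2$.

\section{Reduction of the problem}

We view $\pp^n$ as the space of lines in a vector space $V$, and represent
points by vectors. The bundle $Q=T_{\pp^n}(-1)$ has fibre $V/z$ at $z$. Since
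$\Omega^{n-2}(d+n-2)\simeq(\wedge^2Q)(d-1)$, Theorem~\ref{betti} is the case
$e=d-1$ of the following. From now on $\wedge^2Q(e)$ means $(\wedge^2Q)(e)$.

\begin{theorem}\label{rank}
Let $n\ge2$, $e\in\mathbf Z$, and let $z_1,\dots,z_s\in\pp^n$ be general. The
evaluation map
\[
\tau_{e,s}:H^0(\pp^n,\wedge^2Q(e))\longrightarrow
\wedge^2(V/z_1)\oplus\dots\oplus\wedge^2(V/z_s)
\]
has maximal rank, except when $n\ge3$ and $(e,s)=(0,2)$.
\end{theorem}

For $n=2$ the bundle has rank one and there is nothing to prove. Fix a
hyperplane $H=\pp(W)$, write $Q_H=T_H(-1)$, and put
\[
o_n(e)=\binom{n+e}{n},\qquad \kappa_n(e)=\frac{o_n(e)}{n+e-1}.
\]
We have the standard sequences
\begin{gather}
0\to Q(e-1)\to W\otimes\Oo(e)\to Q_H(e)\to0,\label{s1}\\
0\to\wedge^2W\otimes\Oo(e)\to\wedge^2Q(e)\to Q_H(e)\to0,\label{s2}\\
0\to Q(e-1)\to\wedge^2V\otimes\Oo(e)\to\wedge^2Q(e)\to0.\label{s3}
\end{gather}
For $e\ge0$ they are exact on global sections, and
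\[
h^0(Q_H(e))=n(n-1)\kappa_n(e),\qquad
h^0(\wedge^2Q(e))=\tbinom n2\bigl(o_n(e)+2\kappa_n(e)\bigr).
\]
So for a given $e\ge1$ it suffices to treat $s=o_n(e)+t$ with
$t=\lfloor2\kappa_n(e)\rfloor$ and $t=\lceil2\kappa_n(e)\rceil$.

Let $q\in\{1,2\}$. We say that $\sigma\in\wedge^qW\otimes S_e$ has a \emph{weak
zero} at $y\in H$ if $y\wedge\sigma(y)=0$, that is, if $\sigma(y)$ vanishes in
$\wedge^q(W/y)$. Imposing weak zeros at general points $y_1,\dots,y_a\in H$ and
zeros at $m$ general points of $\pp^n$ gives a map
\[
\rho^q_n(e;a,m):\ \wedge^qW\otimes S_e\longrightarrow
\bigoplus_{i=1}^a\wedge^q(W/y_i)\ \oplus\ (\wedge^qW)^m .
\]
We use two results of Lauze \cite[Th\'eor\`emes 1 and 2(ii)]{La}.
\begin{itemize}
\item[(L1)] On any projective space, the evaluation of $H^0(Q(e))$ at general
points has maximal rank.
\item[(L2)] Let $a,m\ge0$ and $0\le f\le n-2$ satisfy $nm+(n-1)a+f=n\,o_n(e)$
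and $(n-1)a+f\le h^0(Q_H(e))$. Then $\rho^1_n(e;a,m)$, completed by evaluation
in an $f$-dimensional quotient of $W/y$ at one more point $y\in H$, is
bijective.
\end{itemize}

\subsubsection*{Statement $\MM(n,e,t)$}
For every integer $a$ with $|2a-nt|\le1$, the number $m=o_n(e)+t-a$ is
non-negative and $\rho^2_n(e;a,m)$ has maximal rank. When $2a=nt-1$, we require
this with one of the $m$ zeros taken to be a general point of $H$.

\medskip
The dimension of the source of this map minus that of its target is
$(n-1)(a-nt/2)$. So $\MM$ asserts bijectivity when $nt$ is even.

\subsubsection*{Statement $\MM^+(n,e,t)$, for $nt$ odd}
Put $a=(nt+1)/2$ and $m=o_n(e)+t-a$. There are points $y_1,\dots,y_a\in H$ with
the following property. For every subspace $F\subset W/y_a$ of dimension
$(n-1)/2$, the $m$ zeros can be chosen so that no nonzero $\sigma$ in the kernel
of $\rho^2_n(e;a,m)$ satisfies $\sigma(y_a)\in y_a\wedge F$.

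\begin{lemma}\label{reduc}
Let $e\ge1$. Assume $\MM(n,e,t)$ if $nt$ is even, and $\MM^+(n,e,t)$ if $nt$ is
odd. Then $\tau_{e,s}$ has maximal rank for $s=o_n(e)+t$.
\end{lemma}

\begin{proof}
If $nt$ is even, put $a=nt/2$ of the points on $H$. By \eqref{s2} and the
bijectivity of $\rho^2_n(e;a,s-a)$, the map $\tau_{e,s}$ has the same kernel and
cokernel as the evaluation of $H^0(Q_H(e))$ at these $a$ points. Now apply (L1).

If $nt$ is odd, we use a differential Horace argument. Put $u=(n-1)/2$. The
pairs $((y_i),F)$ for which no choice of zeros works form a closed subset of a
Grassmann bundle over $H^a$. By properness, the property in $\MM^+$ holds for
general $y_1,\dots,y_a$.

Let $K\subset H^0(Q_H(e))$ consist of the sections vanishing at
$y_1,\dots,y_{a-1}$. By (L1), $K\to W/y_a$ has maximal rank. So it is injective
on some $K_0\subset K$ of dimension $\min(u,\dim K)$. Choose $F$ containing the
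image of $K_0$, choose the $m$ zeros accordingly, off $H$, and lift $K_0$ to
$H^0(\wedge^2Q(e))$. Our $s$ points are $y_1,\dots,y_{a-1}$, these zeros, and
$z=y_a+\epsilon v$, where $v\notin W$.

Write $W=\kk y_a\oplus U$ and identify $V/z$ with $\kk v\oplus U$. For
$\sigma=y_a\wedge\alpha+\beta\in\wedge^2W\otimes S_e$ and $\phi\in K_0$, the
value of $\sigma+\epsilon\phi$ at $z$ is
\[
\epsilon\,v\wedge(\phi_1-\alpha(z))+(\beta(z)+\epsilon\phi_2),
\qquad\text{where }\phi(z)=v\wedge\phi_1+\phi_2 .
\]
Here $\alpha,\phi_1$ take values in $U$, and $\beta,\phi_2$ in $\wedge^2U$.
Divide the first component by $\epsilon$ and set $\epsilon=0$. The vanishing of
$\sigma+\epsilon\phi$ at the $s$ points becomes
\[
\sigma\in\ker\rho^2_n(e;a,m),\qquad \alpha(y_a)=\phi_1\in F .
\]
This forces $\sigma=0$, and then $\phi=0$. So for general $\epsilon$ the map
$\tau_{e,s}$ is injective on $(\wedge^2W\otimes S_e)\oplus K_0$.

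If $K_0=K$, this subspace contains $\ker\tau_{e,s}$, and $\tau_{e,s}$ is
injective. Otherwise $\dim K_0=u$. Counting dimensions, the subspace then maps
onto the kernel of the projection from the target of $\tau_{e,s}$ to
$\bigoplus_{i<a}W/y_i$. Since $K\ne0$, (L1) shows that $H^0(Q_H(e))$ maps onto
this last space. Hence $\tau_{e,s}$ is surjective.
\end{proof}

\begin{lemma}\label{low}
Theorem~\ref{rank} holds for $e\le2$. In particular, $\tau_{2,s}$ is bijective
for $s=\binom{n+3}2$.
\end{lemma}

\begin{proof}
Let $n\ge3$. By \eqref{s3} there are no sections for $e<0$. For $e=0$ the
sections are the elements of $\wedge^2V$, and those vanishing at $z$ are the
multiples of $z$. This gives the result and the exception.

Let $e=1$, so that $t=2$ or $3$. For $\MM(n,1,2)$, use $y_1,\dots,y_n$ as a
basis of $W$. Each coordinate of an element of the kernel is a linear form
vanishing at $n-2$ of the $y_i$ and at three general points, so it is zero.
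Thus Lemma~\ref{reduc} settles $t=2$. For $t=3$, represent a section by
$\sigma=\sum f_{ij}e_i\wedge e_j$, with $(e_i)$ a basis of $V$. It vanishes at
$x$ when $x\wedge\sigma(x)=0$. If it vanishes at the coordinate points, then
$f_{ij}\in\langle x_i,x_j\rangle$. So the $(i,j,l)$ coordinate of
$x\wedge\sigma(x)$ lies in $\langle x_ix_j,x_ix_l,x_jx_l\rangle$, and three more
general points force it to be zero.

Let $e=2$. Then $o_n(2)+2\kappa_n(2)=\binom{n+3}2$, and it suffices to prove
surjectivity for this number of points. Take general vectors
$v_1,\dots,v_{n+3}\in V$ and use the points $z_{ij}=v_i-v_j$, $i<j$. A linear
form annihilating the image of $\tau_{2,s}$ is a family of alternating forms
$\phi_{ij}=\phi_{ji}\in\wedge^2V^*$ with
\[
\phi_{ij}(z_{ij},\cdot)=0,\qquad
\sum_{i<j}f(z_{ij})\phi_{ij}=0\quad\text{for all }f\in S_2 .
\]
The $v_i$ satisfy one affine relation $\sum h_iv_i=0$, $\sum h_i=0$, and all
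$h_i$ are nonzero. The values at the $v_i$ of the affine functions on $V$ form
the hyperplane $h^\perp\subset\kk^{n+3}$. So the symmetric bilinear map
\[
(x,x')\longmapsto\sum_{i<j}(x_i-x_j)(x_i'-x_j')\,\phi_{ij}
\]
vanishes on $h^\perp\times h^\perp$. As $2\ne0$, it is the symmetric product of
$h$ and a linear map. Hence $\phi_{ij}=h_ih_j(\psi_i+\psi_j)$ for some
$\psi_i\in\wedge^2V^*$.

For distinct $i,j,l$, the bivector $z_{ij}\wedge z_{il}$ is a multiple of each
of $z_{ij},z_{il},z_{jl}$. It is therefore killed by $\psi_i+\psi_j$,
$\psi_i+\psi_l$ and $\psi_j+\psi_l$, and so by $\psi_i$. For fixed $i$ the
$z_{ij}$ span $V$. Thus $\psi_i=0$ for all $i$.
\end{proof}

The last configuration comes from the arrangement defined by the Specht ideal
of shape $(n,3)$, of which it is a linear section. That ideal is
Cohen--Macaulay exactly in characteristic different from $2$ \cite{Ya}. For its
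resolution in characteristic zero, see \cite{BGS,SY}.

\section{Horace methods for vector-valued forms}

By a \emph{system} we mean the evaluation map given by a list of conditions at
points. Maximal rank is an open condition, so we may specialize the points. Our
parameter spaces are irreducible, so finitely many open conditions may be
checked by different specializations. Irreducibility also gives a
\emph{symmetry} principle: if, for general interchangeable points, some $u$ of
them have an open property, then the first $u$ have it.

The simple Horace method is the following use of the snake lemma. Suppose that
some of the conditions involve only a quotient of the source, and define a
bijection on it. Then we may discard them and replace the source by the
corresponding subspace, without changing kernel or cokernel.

Here is a frequent case. A \emph{tail} for a hyperplane $H'\subset\pp^n$, in
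degree $e$, is a set of $o_n(e-1)$ points off $H'$ lying on no hypersurface of
degree $e-1$. The forms of degree $e$ vanishing on a tail restrict
isomorphically to the forms of degree $e$ on $H'$. To \emph{restrict a system
to $H'$} is to keep a tail among its zeros and move the other zeros to $H'$.

\begin{lemma}\label{one}
Let $n\ge2$, $e\ge1$ and $a\le n\kappa_n(e)$.
\begin{itemize}
\item[(a)] The map $\rho^1_n(e;a,m)$ has maximal rank for every $m$.
\item[(b)] Suppose that $a=nk+u$ with $k\ge0$ and $0\le u\le n$, and put
$m=o_n(e)+k-a$. Then $m\ge o_n(e-1)$, the kernel of $\rho^1_n(e;a,m)$ has
dimension $u$, and no nonzero element of it vanishes at $y_1,\dots,y_u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $m\le o_n(e)$. If $n(o_n(e)-m)\le h^0(Q_H(e))$, write
$n(o_n(e)-m)=(n-1)a_0+f$ with $0\le f\le n-2$. By (L2) the map is surjective for
$a\le a_0$ and injective for $a>a_0$. Otherwise $nm<h^0(Q(e-1))$, and (L1),
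applied to both ends of \eqref{s1}, gives surjectivity.

(b) We have $a-k\le(n-1)\kappa_n(e)+1<o_{n-1}(e)+1$, so $m\ge o_n(e-1)$. By (a)
the kernel has dimension $a-nk=u$. Restriction to $H$ shows that no nonzero
form of degree $e$ vanishes at all the $a+m\ge o_n(e)$ points. So the kernel
embeds in $\bigoplus_{i\le a}\kk y_i$. It then embeds in the sum of some $u$ of
these lines, and we conclude by symmetry.
\end{proof}

The next lemma prescribes the values of such a kernel at one more point.

\begin{lemma}\label{curve}
Let $H,H'$ be hyperplanes of $\pp^{\nu+1}$ meeting in $L=\pp(U)$, where
$\dim U=\nu\ge2$. Let $e\ge2$ and $a=\nu k+u$, with $k\ge0$, $1\le u<\nu$ and
$a+1\le\nu\kappa_\nu(e)$. Take general points $y_0,\dots,y_a\in L$, $z'\in H'$
and $z''\in H$. Then there is a set $T$, which is a tail for both $H$ and $H'$,
with the following property.

Let $\Gamma$ consist of $o_\nu(e)+k-a-2$ points, each general in $H'$ or in
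$\pp^{\nu+1}$. Let $K$ be the space of $U$-valued forms of degree $e$ with weak
zeros at $y_1,\dots,y_a$ and zeros on $T\cup\{z',z''\}\cup\Gamma$. Then
evaluation at $y_0$ maps $K$ isomorphically onto
$\langle y_1,\dots,y_u\rangle$.
\end{lemma}

\begin{proof}
The $u+3$ points $y_0,\dots,y_u,z',z''$ are independent. Choose a rational
normal curve $Y$ of degree $u+2$ through them, and a set $T_0$ of
$(e-1)(u+2)+1$ points of $Y$ off $H\cup H'$. This set imposes independent
conditions in degree $e-1$, so it extends to a common tail $T$.

The set $T_0\cup\{z',z'',y_1,\dots,y_u\}$ consists of $e(u+2)+1$ points of $Y$.
Lagrange interpolation on $Y$ gives nonzero constants $c_i$ such that
\[
\alpha(y_0)=c_1\alpha(y_1)+\dots+c_u\alpha(y_u)\qquad(\alpha\in K).
\]
Moreover $\alpha(y_i)\in\kk y_i$ for $i\ge1$, and $\dim K\ge u$ by counting
conditions. So it suffices to show that an $\alpha\in K$ vanishing at
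$y_1,\dots,y_u$ is zero, and for this we may assume $\Gamma\subset H'$. Such an
$\alpha$ also vanishes at $y_0$. Its restriction to $H'$ therefore lies in the
kernel of $\rho^1_\nu(e;a+1,|\Gamma|+1)$ and vanishes at $y_0,\dots,y_u$. This
restriction is zero by Lemma~\ref{one}(b). As $T$ is a tail, $\alpha=0$.
\end{proof}

\section{The statement $\GG$ and a Horace lemma}

From now on $n\ge3$, and we put
\[
\nu=n-1,\qquad p=n-2,\qquad D_e=o_{n-1}(e),\qquad \mu_e=\kappa_{n-1}(e).
\]
Write $W=U\oplus\kk w$ and $V=W\oplus\kk v$. Let $\xi$ be the coordinate along
$w$, and $\pi\in U\otimes S_1$ the projection to $U$. Put $H'=\{\xi=0\}$ and
$L=H\cap H'=\pp(U)$. We decompose $\sigma\in\wedge^2W\otimes S_e$ as
\[
\sigma=w\wedge\alpha+\beta,\qquad \alpha\in U\otimes S_e,\quad
\beta\in\wedge^2U\otimes S_e .
\]
At a point of $L$, $\sigma$ has a weak zero exactly when $\alpha$ and $\beta$
both do. At $y\in H\setminus L$, it has a weak zero exactly when
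\begin{equation}\label{mix}
\xi(y)\beta(y)=\pi(y)\wedge\alpha(y).
\end{equation}

A \emph{datum} is a tuple of integers $\dd=(e,t,a,c,g)$ such that
\begin{itemize}
\item $e\ge2$, $t\ge0$, $g\in\{0,1\}$ and $c\ge pg$,
\item $|2(a-c)-nt|\le1$,
\item $a\le D_e+t$, with strict inequality if $t$ is odd.
\end{itemize}
Put $m=o_n(e)+t-a$. The last condition says that $m\ge o_n(e-1)$, strictly if
$t$ is odd.

\subsubsection*{Statement $\GG(\dd)$}
The following system on $\wedge^2W\otimes S_e$ has maximal rank, for general
points:
\begin{itemize}
\item $\sigma$ has weak zeros at $a$ points of $H$,
\item $\sigma$ has zeros at $m$ points of $\pp^n$, one of them on $H$ if
$2(a-c)=nt-1$,
\item $\alpha$ has zeros at $c-pg$ points of $H'$,
\item $\alpha$ has weak zeros at $\nu g$ points of $L$.
\end{itemize}

The dimension of the source minus that of the target is $\nu(a-c-nt/2)$. For
$c=g=0$ these are the systems of $\MM(n,e,t)$.

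\begin{lemma}\label{descent}
Let $\dd=(e,t,a,c,g)$ be a datum. Let $i\ge0$, $g'\in\{0,1\}$ and $j=i+g'$.
Assume that $i+g\le\mu_e$ and that $\MM(n-1,e,2j)$ holds. Put
\begin{align*}
\dd'&=(e-1,\,t-2j,\,a',\,c',\,g'),& a'&=a-\nu j,& c'&=c+j,\\
\dd''&=(e-1,\,t-2j,\,a'',\,c'',\,g'),& a''&=D_e-c-pj-g',& c''&=D_e+2j-g'-a .
\end{align*}
If $\dd'$ is a datum, then $\GG(\dd')$ implies $\GG(\dd)$. If $\dd''$ is a datum
and $c''>pg'$, then $\GG(\dd'')$ implies $\GG(\dd)$.
\end{lemma}

\begin{proof}
In both cases $2j\le t$. Hence the integers $h=a-\nu i$ and $h'=D_e-c-pi$ are
non-negative; for $h'$, note that $c+pt/2\le a-t+\frac12$. We first ignore the
zero that may be required to lie on $H$.

\emph{First step.} Move $\nu i$ weak zeros of $\sigma$ to $L$, and $h'$ zeros to
$H'$. The conditions on $\alpha|_{H'}$ now form the map
$\rho^1_{n-1}(e;\nu(i+g),D_e-p(i+g))$, which is bijective by Lemma~\ref{one}.
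So we may put $\alpha=\xi\alpha'$. By \eqref{mix}, what remains is the following
system on $(\alpha',\beta)$:
\begin{equation}\label{middle}
\begin{array}{ll}
\beta\text{ has a weak zero}&\text{at $\nu i$ points of }L,\\
\beta=\pi\wedge\alpha'&\text{at $h$ points of }H,\\
\beta=0&\text{at $h'$ points of }H',\\
\alpha'=0,\ \beta=0&\text{at the remaining zeros.}
\end{array}
\end{equation}
The involution
$(\alpha',\beta)\mapsto(-\alpha',\,\beta-\pi\wedge\alpha')$ turns \eqref{middle}
into the same system with $(H,h)$ and $(H',h')$ exchanged.

\emph{Second step.} In \eqref{middle}, move $\nu g'$ of the $h$ points to $L$,
and move
\[
m_2=D_e-(p-1)j-h'
\]
further zeros to $H'$. At a point $y\in L$, the condition
$\beta(y)=y\wedge\alpha'(y)$ includes a weak zero of $\beta$. So $\beta|_{H'}$
has $\nu j$ weak zeros and $D_e+2j-\nu j$ zeros. These conditions define a
bijection by $\MM(n-1,e,2j)$, and we may put $\beta=\xi\beta'$.

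Consider what remains for $\sigma'=w\wedge\alpha'+\beta'$. By \eqref{mix} it has
$h-\nu g'$ weak zeros on $H$, and it vanishes at the zeros not yet moved. In
addition, $\alpha'$ has $m_2$ zeros on $H'$ and $\nu g'$ weak zeros on $L$. Now
$h-\nu g'=a'$ and $m_2=c'-pg'$. The number of zeros left is
$o_n(e-1)+t-2j-a'$. So this is the system of $\dd'$.

If we exchange $(H,h)$ and $(H',h')$ before the second step, the same
computation gives the system of $\dd''$. In either case the definition of a
datum ensures that all the numbers of points used are non-negative.

Suppose finally that one zero lies on $H$. Without the exchange, we never move
it, and it is the zero on $H$ required by $\dd'$. With the exchange, it is one
of the $c''-pg'>0$ zeros placed on $H$ in the second step. We then specialize
another zero as $\dd''$ requires.
\end{proof}

\section{Another Horace lemma}

The next lemma lowers the dimension instead of the degree.

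\begin{lemma}\label{stop}
Let $\dd=(e,t,a,c,g)$ be a datum with $t\ne1$ and
\begin{equation}\label{cap}
\lceil\nu t/2\rceil+\nu g\le\nu\mu_e .
\end{equation}
If $\nu t$ is odd, assume also that $c>pg$. Then $\MM(n-1,e,t)$ implies
$\GG(\dd)$.
\end{lemma}

\begin{proof}
Put $b=\lfloor\nu t/2\rfloor$, and move $b$ weak zeros $y_1,\dots,y_b$ of
$\sigma$ to $L$. The conditions involving $\alpha$ alone are $b+\nu g$ weak
zeros on $L$ and $m+c-pg$ zeros. Call them system (A).

Suppose that $\nu t$ is even. Restriction to $H'$ and Lemma~\ref{one} show that
(A) has maximal rank. If one zero lies on $H$, we keep it in the tail. When
$\alpha=0$, the other conditions say that $\beta$ has $b$ weak zeros on $L$, and
vanishes at $a-b$ points of $H$ and at the $m$ zeros. Restriction to $H$ turns
these conditions into the bijective system of $\MM(n-1,e,t)$. The snake lemma
gives $\GG(\dd)$.

Suppose that $\nu t$ is odd. Then $n$ is even and $a-c=nt/2$, so we must prove
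injectivity. Put $u=p/2$ and $k=(t-1)/2+g$, so that $b+\nu g=\nu k+u$. By
\eqref{cap}, Lemma~\ref{curve} applies to (A). We take $z'$ among the $c-pg$
points of $H'$, and $T\cup\{z''\}$ among the $m>o_n(e-1)$ zeros of $\sigma$.
Evaluation at $y_0\in L$ then maps the kernel $K$ of (A) isomorphically onto
$\langle y_1,\dots,y_u\rangle$.

Place one more weak zero of $\sigma$ at $y_0+\epsilon w$, replace $\alpha\in K$
by $\epsilon\alpha$, and let $\epsilon$ tend to $0$. By \eqref{mix}, the limit
system is
\[
\alpha\in K,\qquad\beta\in K',\qquad\beta(y_0)=y_0\wedge\alpha(y_0).
\]
Here $K'$ consists of the $\beta$ which have weak zeros at $y_0,\dots,y_b$, and
vanish at the other $a-b-1$ points of $H$ and at the $m$ zeros. It suffices to
show that $\beta\in K'$ and
$\beta(y_0)\in y_0\wedge\langle y_1,\dots,y_u\rangle$ imply $\beta=0$.

This is an open condition, so we may check it after restriction to $H$, with
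tail $T$. The zeros on $H$, including $z''$, are then general. The two systems
of $\MM(n-1,e,t)$ show that $\dim K'=u$ and that evaluation at $y_0$ is
injective on $K'$. Its image is $y_0\wedge F$, where $F$ is a $u$-dimensional
subspace of the $2u$-dimensional space $U/y_0$. Since $t\ge3$, the points
$y_1,\dots,y_b$ span $U$. So some $u$ of them span a complement of $F$, and by
symmetry $y_1,\dots,y_u$ do.
\end{proof}

\section{The main theorem}

By Lemmas~\ref{reduc} and \ref{low}, the following theorem implies
Theorem~\ref{rank}.

\begin{theorem}\label{main}
Let $n\ge2$, $t\ge0$ and $t\ne1$. Then:
\begin{itemize}
\item[(i)] $\MM(n,2,t)$ holds for $t\le n+1$;
\item[(ii)] $\MM(n,e,t)$ holds for $e\ge3$ and $t\le2\lceil\kappa_n(e)\rceil$;
\item[(iii)] $\MM^+(n,e,t)$ holds for $e\ge3$, $nt$ odd and
$\lfloor2\kappa_n(e)\rfloor\le t\le2\lceil\kappa_n(e)\rceil$.
\end{itemize}
\end{theorem}

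We argue by induction on $n$. For $n=2$, weak zeros impose no condition and
$m=o_2(e)$, so $\MM(2,e,t)$ holds for all $t$. Let $n\ge3$, and assume the
theorem in smaller dimensions.

\begin{proof}[Proof of (i)]
If $t\le n$ and $\nu t$ is even, Lemma~\ref{stop} applies, since
$\mu_2=(n+1)/2$. Two cases remain.

\medskip\noindent\underline{First case:} $t=n+1$. There are $\binom{n+1}2$ weak
zeros and $2n+2$ zeros. After restriction to $H$, there are $n+1$ zeros left.
If $\sigma$ lies in the kernel, its image in $H^0(\wedge^2Q_H(2))$ vanishes at
$\binom{n+2}2$ general points, so this image is zero by Lemma~\ref{low}. By
\eqref{s3} on $H$, $\sigma$ is then a section of $Q_H(1)$ vanishing at $n+1$
general points. It is zero by (L1).

\medskip\noindent\underline{Second case:} $n=2u+2$ and $t=2k+1$, with
$3\le t\le n-1$. After restriction to $H$ we have $ut+t$ weak zeros and
$m_0=D_2-ut\ge2n-1$ zeros, and we must prove injectivity. Write
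$W=U_0\oplus\langle w_1,w_2\rangle$, $L_0=\pp(U_0)$, and
\[
\sigma=f\,w_1\wedge w_2+w_1\wedge\alpha_1+w_2\wedge\alpha_2+\beta .
\]
Let $H_1,H_2,H_3$ be the hyperplanes of $H$ joining $L_0$ to $w_1$, $w_2$ and
$w_1+w_2$. Put $ut$ weak zeros $y_1,\dots,y_{ut}$ on $L_0$, a set $\Gamma_i$ of
$k$ of them on $H_i$ for $i=1,2$, and the last one, $z$, on $H_3$. Let $\sigma$
lie in the kernel. We show in turn that $f$, the $\alpha_i$ and $\beta$ vanish.
Each step is a separate open condition on the points.

The quadric $f$ vanishes at $ut\le o_{n-3}(2)$ general points of $L_0$ and at
$D_2-ut$ general points of $H$. So $f=0$.

Now $\alpha_1$ and $\alpha_2$ have weak zeros at the $y_i$ and vanish at the
$m_0$ zeros. Also $\alpha_1$ vanishes on $\Gamma_2$, and $\alpha_2$ on
$\Gamma_1$. Let $K_1$ and $K_2$ be the spaces so defined. The remaining
condition is $\alpha_1(z)=\alpha_2(z)$, and we specialize $z$ to a general point
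$y_0\in L_0$. Since $ut+1\le un=2u\kappa_{2u}(2)$, Lemma~\ref{curve} applies in
$H$ to the hyperplanes $H_1,H_2$. We take $z'\in\Gamma_2$, and $T\cup\{z''\}$
among the $m_0$ zeros. Evaluation at $y_0$ then maps $K_1$ isomorphically onto
$\langle y_1,\dots,y_u\rangle$.

We need that no nonzero element of $K_2$ takes its value at $y_0$ in this
subspace. To check this, restrict to $H_1$ with tail $T$. Lemma~\ref{one}(a),
with $ut$ and with $ut+1$ weak zeros, shows that $K_2$ has dimension $u$ and
that evaluation at $y_0$ is injective on it. The $y_i$ span $U_0$, so by
symmetry its image is a complement of $\langle y_1,\dots,y_u\rangle$. Hence
$\alpha_1=\alpha_2=0$.

Finally, $\beta$ has weak zeros at the $y_i$ and vanishes at the other $t+m_0$
points. All triples of distinct hyperplanes of $H$ through $L_0$ are equivalent
under automorphisms fixing $U_0$ pointwise. So we may let $H_2$ and $H_3$ tend
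to $H_1$. Restriction to $H_1$ then gives the system of $\MM(n-2,2,t)$, and
$\beta=0$.
\end{proof}

For (ii) we need some inequalities. For $e\ge3$ put $\kappa=\kappa_n(e)$ and
\[
J=\lceil\mu_e\rceil,\qquad g_0=J-\lfloor\mu_e\rfloor,\qquad
t_0=\lfloor2\kappa\rfloor,\qquad\theta=D_e+2J-n\lceil\kappa\rceil .
\]
Put also $\lambda_e=D_e/(n+e-1)$ for $e\ge2$, and
$\gamma=\frac{(n+e-3)!}{(n-1)!\,e!}$. Then
\[
\mu_e=(n+e-1)\gamma,\quad\lambda_e=(n+e-2)\gamma,\quad
\lambda_{e-1}=e\gamma,\quad D_{e-1}=e\lambda_e ,
\]
and therefore
\begin{equation}\label{ids}
D_e-\nu\lambda_e=D_{e-1},\qquad D_e-p\mu_e=D_{e-1}+\lambda_{e-1},\qquad
n\kappa=D_e+\lambda_e .
\end{equation}

\begin{lemma}\label{num}
For $n,e\ge3$ we have:
\begin{itemize}
\item[(a)] $\nu\le\lambda_e\le\lfloor\mu_e\rfloor$;
\item[(b)] $t_0>2\mu_e+\lambda_{e-1}$ and $t_0\ge2J+2$;
\item[(c)] $\theta\ge\lambda_{e-1}$ and $\theta>\nu g_0$;
\item[(d)] $2\lceil\kappa\rceil-2J+g_0\le n$ if $e=3$;
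\item[(e)] $2D_{e-1}-(e+1)\mu_e$ is positive, and it exceeds $4n-13$ unless
$e=3$ and $5\le n\le8$.
\end{itemize}
\end{lemma}

\begin{proof}
For the following pairs, (a)--(d) are read from the table.
\[
\begin{array}{c|ccccccc}
(n,e)&(3,3)&(4,3)&(5,3)&(6,3)&(7,3)&(8,3)&(4,4)\\\hline
\lambda_{e-1}&3/2&2&5/2&3&7/2&4&10/3\\
\lambda_e&2&10/3&5&7&28/3&12&5\\
\mu_e&5/2&4&35/6&8&21/2&40/3&35/6\\
\kappa&4&35/6&8&21/2&40/3&33/2&10\\
\theta&4&4&7&6&8&12&7
\end{array}
\]
Consider the other pairs. The number $\gamma$ is non-decreasing in $n$ and $e$.
It equals $1/2$ for $n=3$, $(e+1)/6$ for $n=4$, and $n/6$ for $e=3$. We have
$\lambda_e\ge\lambda_3=n(n+1)/6\ge\nu$. With $\eta=\lceil\kappa\rceil-\kappa$,
\[
2\kappa-2\mu_e-\lambda_{e-1}=\gamma(e-2)(1+2e/n)\ge1,\qquad
\theta=\lambda_{e-1}+n(\gamma-\eta)+2(J-\mu_e).
\]
The first formula gives the first half of (b).

If $n\ge4$, then $\mu_e-\lambda_e=\gamma\ge1$ and $\lambda_{e-1}\ge3$. This
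gives (a), the rest of (b), and $\theta>\lambda_{e-1}$. For the rest of (c), use
$\lambda_{e-1}\ge\nu$ if $e\ge4$. If $e=3$, use $\lambda_2=n/2$ and
$\gamma\ge3/2$, as $n\ge9$. The integer in (d) is less than
$2(\kappa-\mu_3)+3=(2n+12)/3\le n+1$.

If $n=3$ and $e\ge4$, then $\lambda_e=(e+1)/2$ and $\mu_e=(e+2)/2$, which gives
(a). Also $2(J-\mu_e)=g_0\equiv e\pmod2$ and $\lambda_{e-1}\ge2$, which gives
the rest of (b). From $6\kappa=(e+2)^2-1$ we get $\eta\le1/2$ for even $e$ and
$\eta\le2/3$ for odd $e$. Thus $\theta\ge\lambda_{e-1}+g_0/2$, which gives (c).

The number in (e) equals $\gamma((e-1)n+e^2-4e+1)$ and increases with $e$. It is
$n(n-1)/3$ for $e=3$ and $n(n+1)(3n+1)/24$ for $e=4$. This gives (e).
\end{proof}

Call a datum $(e,t,a,c,g)$ \emph{good} if
\[
e\ge3,\qquad t\ne1,\qquad c>pg,\qquad a+g\le D_e+\lambda_e,\qquad
c+g\ge\lambda_e .
\]

\begin{lemma}\label{good}
The statement $\GG(\dd)$ holds for every good datum $\dd$.
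\end{lemma}

\begin{proof}
We use induction on $e$. If \eqref{cap} holds, apply Lemma~\ref{stop}. Otherwise
\begin{equation}\label{big}
t+2g>2\mu_e-\varepsilon,
\end{equation}
where $\varepsilon=1/\nu$ if $\nu t$ is odd and $\varepsilon=0$ if not. It
follows that $t\ge2\lfloor\mu_e\rfloor-1$.

\medskip\noindent\underline{First case:} $t\ne2\lfloor\mu_e\rfloor\pm1$. Apply
Lemma~\ref{descent} with $j=\lfloor\mu_e\rfloor$ and $g'=g$. By \eqref{ids} and
Lemma~\ref{num}(a),
\[
a''=D_e-pj-(c+g)\le D_{e-1},\qquad c''=D_e+2j-(a+g)\ge\lambda_e\ge\nu .
\]
So $\dd''$ is a datum with $c''>pg$, and it is good if $e\ge4$.

If $e=3$, we check that Lemma~\ref{stop} applies to $\dd''$. Since
$a-c\le D_3$,
\[
t-2j\le\frac{2D_3+1}n-2j\le\frac{2(n+1)}3+\frac1n .
\]
Hence $t-2j\le n-2$ if $n=4$ or $n\ge6$, and $t-2j\le4$ if $n=5$. If $n=3$ we
get $t-2j\le3$, and even $t-2j\le2$ when $g=1$, because then $c\ge2$ and
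$a\le11$. In every case $t-2j\le n$, and \eqref{cap} holds in degree $2$.

\medskip\noindent\underline{Second case:} $t=2\lfloor\mu_e\rfloor\pm1$. Apply
Lemma~\ref{descent} with $i=(t-3)/2$ and $g'=0$. Both $\dd'$ and $\dd''$ have
second entry $3$, and $c'>0$. We also have
\[
c''\ge t-3+g-\lambda_e>0 .
\]
For $n\ge4$ this follows from \eqref{big} and
$2\mu_e-\lambda_e=(n+e)\gamma\ge14/3$. For $n=3$ it holds because $t$ is odd,
$t>e+2-2g$ and $\lambda_e=(e+1)/2$. Next, by \eqref{big},
\[
a'+a''\le D_e-(n-3)i+\lceil3n/2\rceil\le(e+1)\mu_e+4n-7 .
\]
We claim that $a'+a''<2D_{e-1}+6$. This follows from Lemma~\ref{num}(e), unless
$e=3$ and $n=5,6,7,8$. In those cases \eqref{big} gives $i\ge4,6,9,11$
respectively. So $a'+a''\le35,47,59,77$, while $2D_2+6=36,48,62,78$.

Thus one of $a',a''$ is less than $D_{e-1}+3$. The corresponding tuple is a
datum, and Lemma~\ref{stop} applies to it since $\mu_{e-1}\ge2$.
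\end{proof}

\begin{proof}[Proof of (ii)]
Let $|2a-nt|\le1$. Then $a-t\le p\lceil\kappa\rceil\le D_e-\theta<D_e$, so
$\dd=(e,t,a,0,0)$ is a datum. We prove $\GG(\dd)$ in four cases.

\medskip\noindent\underline{First case:} $t$ is even and $t\le2J-2$. Apply
Lemma~\ref{stop}.

\medskip\noindent\underline{Second case:} $t$ is odd and $3\le t\le2J+1$. Apply
Lemma~\ref{descent} with $i=(t-3)/2$ and $g'=0$, so that $\dd'=(e-1,3,a',i,0)$.
We have $i\le\mu_e\le D_{e-1}/2$ by Lemma~\ref{num}(e), and
$3n-5<D_2\le D_{e-1}$. Hence
\[
a'-3\le i+(3n-5)/2<D_{e-1},
\]
and $\dd'$ is a datum. If $t\ge5$, Lemma~\ref{stop} applies to it. If $t=3$, we
are reduced to $\MM(n,e-1,3)$, and by repetition to (i).

\medskip\noindent\underline{Third case:} $t\ge t_0$. Apply Lemma~\ref{descent}
with $j=J$ and $g'=g_0$. By \eqref{ids} and Lemma~\ref{num}(b), we have
$t-2J\ge2$ and
\begin{align*}
a''+g_0&=D_e-pJ\le D_{e-1}+\lambda_{e-1},\\
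a''-(t-2J)&=D_{e-1}+\lambda_{e-1}-(t-2\mu_e)+(2-p)(J-\mu_e)-g_0<D_{e-1}.
\end{align*}
Also $c''+g_0\ge\theta$, since $a\le n\lceil\kappa\rceil$. By
Lemma~\ref{num}(c), $\dd''$ is a datum with $c''>pg_0$. If $e\ge4$, it is good
and Lemma~\ref{good} applies. If $e=3$, Lemma~\ref{stop} applies to it, by
Lemma~\ref{num}(d).

\medskip\noindent\underline{Fourth case:} $2J\le t<t_0$ and $t\ne2J+1$. Take
again $j=J$ and $g'=g_0$, but use $\dd'$. We have
\[
a\le n\kappa-(t_0-t)\le D_e+\lfloor\mu_e\rfloor-(t_0-t),
\quad\text{so}\quad a'\le D_e-pJ-g_0-(t_0-t).
\]
Thus $a'$ and $a'-(t-2J)$ are at most the values of $a''$ and $a''-(t_0-2J)$ in
the third case. Moreover $c'=J\ge\lambda_e\ge\nu$. We conclude as in that case.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $a=(nt+1)/2$. We are in the third case above. Fix $\nu\lfloor\mu_e\rfloor$
of the points $y_i$ in general position on $L$, and the others, including
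$y_a$, in general position on $H$. We may take $w=y_a$. Let
$F\subset W/y_a\simeq U$ have dimension $(n-1)/2$. On the kernel of $\rho^2_n$,
the condition $\sigma(y_a)\in y_a\wedge F$ reads $\alpha(w)\in F$.

Run the proof of Lemma~\ref{descent}, with the exchange, carrying this extra
condition along. Only zeros have to be moved, so the $y_i$ stay fixed. We reach
the system of $\dd''$, with the roles of $H$ and $H'$ exchanged, together with
the condition $\alpha'(w)\in F$. The points of that system are former zeros, so
we may choose them after $F$.

By the third case, the kernel $K$ of that system has dimension $(n-1)/2$. The
same case, applied with $a-1$ in place of $a$, gives injectivity when $c''$ is
replaced by $c''+1$. This adds one zero of $\alpha'$ on $H\setminus L$, and by
homogeneity we may put it at $w$. So $\alpha'(w)$ defines an embedding of $K$
in $U$.

Let $GL(U)$ act on $V$, fixing $w$ and $v$. It acts on the configurations of
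points of the system, and moves the image of $K$ accordingly. For a general
translate, this image meets $F$ only in $0$. This proves $\MM^+(n,e,t)$, and
completes the proofs of Theorems~\ref{main}, \ref{rank} and \ref{betti}.
\end{proof}

\end{document}
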